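\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\St}{\mathcal S}
\newcommand{\StB}{\widetilde{\mathcal S}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\cl}[1]{\overline{#1}}

\title[Measures on Stegall compacta]{Spaces of measures on Stegall compacta are Stegall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological space is in Stegall's class if every minimal usco map from a
Baire space into it is single-valued on a comeager set. A long-standing
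question in the theory of weak Asplund spaces is whether $(C(K)^*,w^*)$ is in
this class whenever the compact space $K$ is. We prove in ZFC that it is, so
that $C(K)$ is weak Asplund for every Stegall compactum $K$. We deduce that
the corresponding class of Banach spaces is stable under injective tensor
products and under the formation of Lebesgue--Bochner spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nonempty compact Hausdorff space, and let $P(K)\subseteq C(K)^*$
be the set of Radon probability measures on $K$. Banach spaces are real, and
their duals always carry the weak$^*$ topology. A Banach space is \emph{weak
Asplund} if every continuous convex function on it is G\^ateaux differentiable
on a comeager set.

An \emph{usco} is an upper semicontinuous map with nonempty compact values. It
is \emph{minimal} if its graph contains the graph of no other usco with the
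same domain. A completely regular Hausdorff space $T$ belongs to
\emph{Stegall's class} $\St$ if, for every Baire space $B$ and every minimal
usco $\Phi$ from $B$ into $T$,
\[
\{b\in B:|\Phi(b)|>1\}\quad\text{is meager in }B.
\]
We write $\StB$ for the class of Banach spaces $X$ with $X^*\in\St$. These
classes originate in \cite{St83}, and membership in $\StB$ is the standard
sufficient condition for being weak Asplund.

Since $K$ embeds into $C(K)^*$, the condition $C(K)\in\StB$ implies $K\in\St$.
The question is whether the converse holds, or at least whether $K\in\St$
makes $C(K)$ weak Asplund. We refer to \cite{Fa97,MS02,AK10} for background on
this and related problems.

The closest earlier result is due to Ribarska~\cite{Ri87}: if $K$ is
fragmentable, then so is $C(K)^*$. Fragmentable spaces belong to $\St$, and
large cardinal hypotheses can be used to pass from generic selection
principles back to fragmentability \cite{To07}. This route is not available in
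ZFC, because Kalenda~\cite{Ka99} constructed, under additional axioms,
variants of the double arrow space which are in $\St$ and are not
fragmentable. For these particular compacta, Kenderov, Moors and
Sciffer~\cite{KMS01} proved that $C(K)\in\StB$, using a concrete
representation of the dual. We settle the general case in ZFC.

\begin{theorem}\label{thm:main}
Let $K$ be a compact space in Stegall's class. Then $P(K)$ and $C(K)^*$ are in
Stegall's class. In particular, $C(K)$ is weak Asplund.
\end{theorem}

The hypothesis supplies only a comeager set for each individual usco, with no
structure on $K$, such as a fragmenting metric, that could be transferred to
measures. Moreover, the set on which a minimal usco is single-valued need not
have the Baire property. Our argument resembles in outline the one by which Ban\'a\v{s}~\cite{Ba26}
removed the definability assumption from a theorem of Matheron and Zelen\'y on
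hereditary families of compact sets. Given dense open sets $\UU_n$ witnessing
comeagerness, he applies the Baire theorem inside the cone over an exceptional
point. Some $\UU_n$ must fail to be dense in that cone, and a local
proposition shows that the points where this happens within a given basic open
set form a small set.

Here the analogue of the cone over $b\in B$ is the fibre $\{b\}\times K$, equipped
with the measures in $\Phi(b)$. Density in the cone corresponds to full measure in
the fibre, and countable additivity takes the place of the Baire theorem. The
local statement is Proposition~\ref{prop:local}. The sets $\UU_n$ lie in a
space of decreasing sequences, a device familiar from the Banach--Mazur game;
see \cite{Kr74}. Our choice of this space was suggested by Solovay's
observation that almost every point is random over a countable model
\cite{So70}, but the proof uses no forcing.

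We shall need the following standard facts, which can be found in
\cite[Chapter~3]{Fa97}.

\begin{theorem}\label{thm:facts}
All range spaces below are completely regular and Hausdorff.
\begin{enumerate}
\item[(i)] Every usco contains a minimal usco. A minimal usco followed by a
continuous map is a minimal usco. If $\Phi$ is a minimal usco, $V$ and $O$ are
open, and $\Phi(V)\cap O\neq\varnothing$, then $\Phi(W)\subseteq O$ for some
nonempty open $W\subseteq V$.
\item[(ii)] The class $\St$ contains the metrizable spaces and is stable under
subspaces and finite products. It contains the continuous images of its
compact members, and every space covered by countably many closed subspaces
from $\St$.
\item[(iii)] Every member of $\StB$ is weak Asplund. The class $\StB$ contains
the weakly compactly generated spaces and is stable under closed subspaces.
\end{enumerate}
\end{theorem}

\section{Preliminary lemmas}

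Throughout this section $K$ is compact, $B$ is a nonempty Baire space, and
$\Phi$ is a minimal usco from $B$ into $P(K)$. For $F\subseteq B\times K$ and
$b\in B$, put $F_b=\{x\in K:(b,x)\in F\}$. If $V\subseteq B$ is nonempty and
open and $F$ is a relatively closed subset of $V\times K$, put
\[
m(F,V)=\inf\{\mu(F_b):b\in V,\ \mu\in\Phi(b)\}.
\]

An indexed family of sets is \emph{$\sigma$-disjoint} if it splits into
countably many pairwise disjoint subfamilies. A union of nowhere dense sets
lying in pairwise disjoint open sets is nowhere dense. Consequently, if
$(V_i)$ is a $\sigma$-disjoint family of open sets and each $M_i\subseteq V_i$
is meager, then $\bigcup_iM_i$ is meager.

\begin{lemma}\label{lem:majorant}
Let $V\subseteq B$ be nonempty and open, let $F$ be closed in $V\times K$, and
let $\varepsilon>0$. There are a nonempty open $W\subseteq V$ and a
nonnegative $f\in C(K)$ such that, for all $b\in W$ and $\mu\in\Phi(b)$,
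\[
F_b\subseteq\{f>1\}
\qquad\text{and}\qquad
\mu(f)<m(F,V)+\varepsilon.
\]
For these $b$ and $\mu$ we then have
\begin{equation}\label{eq:sandwich}
m(F,V)\leq\mu(F_b)\leq\mu(\{f>1\})\leq\mu(f)<m(F,V)+\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Put $c=m(F,V)+\varepsilon$, and take $b_0\in V$ and $\mu_0\in\Phi(b_0)$ with
$\mu_0(F_{b_0})<c$. Regularity of $\mu_0$ and Urysohn's lemma give a
nonnegative $f\in C(K)$ with $f>1$ on $F_{b_0}$ and $\mu_0(f)<c$. Since $K$ is
compact, the projection $V\times K\to V$ is a closed map. Hence
\[
V'=\{b\in V:F_b\subseteq\{f>1\}\}
\]
is open. The set $\Phi(V')$ contains $\mu_0$, so it meets the open set
$\{\mu:\mu(f)<c\}$. Theorem~\ref{thm:facts}(i) provides the required
$W\subseteq V'$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $V$, $F$ and $\varepsilon$ be as in Lemma~\ref{lem:majorant}. There are a
disjoint family $\WW$ of open subsets of $V$, with union dense in $V$, and
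nonnegative functions $f_W\in C(K)$ such that
\begin{equation}\label{eq:approx}
F_b\subseteq\{f_W>1\}
\qquad\text{and}\qquad
\mu(f_W)<\nu(F_b)+\varepsilon
\end{equation}
whenever $b\in W\in\WW$ and $\mu,\nu\in\Phi(b)$. Moreover, the set
\[
\{b\in V:\mu(F_b)\neq\nu(F_b)\text{ for some }\mu,\nu\in\Phi(b)\}
\]
is meager.
\end{lemma}

\begin{proof}
Let $U\subseteq V$ be nonempty and open. Lemma~\ref{lem:majorant}, applied to
$U$ and $F\cap(U\times K)$, gives a nonempty open $W\subseteq U$ and a
function $f_W$ satisfying \eqref{eq:approx}. Thus a maximal disjoint family of
such sets has dense union in $V$. On this union
$|\mu(F_b)-\nu(F_b)|<\varepsilon$ for all $\mu,\nu\in\Phi(b)$. Taking
$\varepsilon=1/j$ for $j\geq1$ proves the last assertion.
\end{proof}

Call $F\subseteq B\times K$ a \emph{piece} if, for some nonempty open
$V\subseteq B$, it is a relatively closed subset of $V\times K$ and
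$m(F,V)>0$. The set $V$ is then the projection of $F$ to $B$. We call it the
\emph{base} of $F$ and denote it by $V(F)$, and we call $m(F)=m(F,V(F))$ the
\emph{mass} of $F$. Put
\[
T(F)=\cl{\bigcup_{b\in B}F_b},
\]
a nonempty compact subset of $K$. The set $B\times K$ is a piece. If $F$ is a
piece and $U\subseteq V(F)$ is nonempty and open, then $F\cap(U\times K)$ is a
piece of mass at least $m(F)$.

\begin{lemma}\label{lem:decide}
Let $F$ be a piece and let $S\subseteq K$ be closed. There is a piece
$H\subseteq F$ such that either $T(H)\subseteq S$ or $T(H)\cap S=\varnothing$.
\end{lemma}

\begin{proof}
Put $c=m(F)$. Applying Lemma~\ref{lem:majorant} to $V(F)\times S$, we find a
nonempty open $W\subseteq V(F)$ and an open $O\supseteq S$ such that
$\mu(O\setminus S)<c/3$ for every $\mu\in\Phi(W)$.

If $m(F\cap(W\times S),W)>0$, take $H=F\cap(W\times S)$. Otherwise
Lemma~\ref{lem:majorant} gives a nonempty open $W'\subseteq W$ such that
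$\mu(F_b\cap S)<c/3$ for all $b\in W'$ and $\mu\in\Phi(b)$. For these $b$ and
$\mu$ we have $\mu(F_b\setminus O)\geq c/3$. Hence
$H=F\cap(W'\times(K\setminus O))$ is a piece, and
$T(H)\subseteq K\setminus O$.
\end{proof}

Let $\Sigma$ be the set of all sequences $\sigma=(\sigma_0,\sigma_1,\ldots)$
of pieces with $\sigma_0\supseteq\sigma_1\supseteq\cdots$. Give the set of
pieces the discrete topology and $\Sigma$ the product topology. Then $\Sigma$
is closed in a countable product of discrete spaces, so it is completely
metrizable.

A \emph{node} is a nonempty finite decreasing sequence of pieces, with
repetitions allowed. For a node $s$, let $F^s$ be its last term and let $[s]$
be the set of all $\sigma\in\Sigma$ extending $s$. The sets $[s]$ are nonempty
and form a basis of $\Sigma$. The assumption $K\in\St$ enters the proof only
through the next lemma.

\begin{lemma}\label{lem:generic}
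Suppose that $K\in\St$. Then
\[
\Psi(\sigma)=\bigcap_{n}T(\sigma_n)
\]
is a singleton for comeager many $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
The sets $\Psi(\sigma)$ are nonempty and compact. If $O\supseteq\Psi(\sigma)$
is open, then $T(\sigma_n)\subseteq O$ for some $n$, and so
$\Psi(\tau)\subseteq O$ whenever $\tau_n=\sigma_n$. Thus $\Psi$ is an usco.
Let $\Psi_0$ be a minimal usco contained in $\Psi$. As $K\in\St$, the map
$\Psi_0$ is single-valued on a comeager set. It remains to prove that
$\Psi=\Psi_0$ on a comeager set.

For a node $s$, put $S_s=\cl{\Psi_0([s])}$. If $H\subseteq F^s$ is a piece and
$\sigma\in[s^\frown H]$, then
\[
\varnothing\neq\Psi_0(\sigma)\subseteq T(H)\cap S_s.
\]
So the second alternative of Lemma~\ref{lem:decide} is impossible for $F^s$
and $S_s$, and some piece $H\subseteq F^s$ satisfies $T(H)\subseteq S_s$. It
follows that, for each $n\geq1$, the open set
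\[
\mathcal V_n=\bigcup\bigl\{[s^\frown H]:s^\frown H\text{ is a node},\
|s|\geq n,\ T(H)\subseteq S_s\bigr\}
\]
is dense in $\Sigma$.

Let $\sigma\in\bigcap_n\mathcal V_n$. The sets $S_{\sigma|n}$ decrease with
$n$, so $\Psi(\sigma)\subseteq S_{\sigma|n}$ for all $n\geq1$. Given
$x\notin\Psi_0(\sigma)$, take an open $O\supseteq\Psi_0(\sigma)$ with
$x\notin\cl O$. Upper semicontinuity of $\Psi_0$ gives an $n$ with
$S_{\sigma|n}\subseteq\cl O$, whence $x\notin\Psi(\sigma)$. Therefore
$\Psi(\sigma)=\Psi_0(\sigma)$.
\end{proof}

Let $F$ be a piece and let $\DD$ be a family of pieces contained in $F$. We
say that $\DD$ is \emph{hereditary} if every piece contained in a member of
$\DD$ belongs to $\DD$. We say that it is \emph{dense below $F$} if every
piece contained in $F$ contains a member of $\DD$.

\begin{proposition}\label{prop:local}
Let $F$ be a piece and let $\DD$ be hereditary and dense below $F$. There is a
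family $\CC\subseteq\DD$ of pairwise disjoint pieces such that
$(V(H))_{H\in\CC}$ is $\sigma$-disjoint and the set
\begin{equation}\label{eq:exceptional}
\Bigl\{b\in V(F):
\mu\Bigl(F_b\setminus\bigcup_{H\in\CC}H_b\Bigr)>0
\text{ for some }\mu\in\Phi(b)\Bigr\}
\end{equation}
is meager.
\end{proposition}

\begin{proof}
Recursively for $n\geq1$, let $\CC_n$ be a maximal, possibly empty, subfamily
of $\DD$ such that
\begin{enumerate}
\item[(a)] every member of $\CC_n$ has mass at least $1/n$;
\item[(b)] distinct members of $\CC_n$ have disjoint bases;
\item[(c)] every member of $\CC_n$ is disjoint from every member of
$\bigcup_{j<n}\CC_j$.
\end{enumerate}
Put $\CC=\bigcup_n\CC_n$. Its members are pairwise disjoint and their bases
form a $\sigma$-disjoint family. In particular, for each $b$ the union in
\eqref{eq:exceptional} has only countably many nonempty terms, so it is Borel.

Fix $\varepsilon>0$. For $H\in\CC_n$, apply Lemma~\ref{lem:constant} to $H$
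and $2^{-n}\varepsilon$, obtaining a family $\WW_H$ and functions $f_{H,W}$.
Put
\[
G_H=\bigcup_{W\in\WW_H}W\times\{f_{H,W}>1\},
\qquad
N_H=V(H)\setminus\bigcup\WW_H.
\]
Then $G_H$ is an open subset of $V(H)\times K$, the set $N_H$ is nowhere
dense, and $H_b\subseteq(G_H)_b$ for every $b\notin N_H$. Also, by
\eqref{eq:approx},
\begin{equation}\label{eq:error}
\mu\bigl((G_H\setminus H)_b\bigr)\leq2^{-n}\varepsilon
\qquad(b\in B,\ \mu\in\Phi(b)).
\end{equation}
By (b), each $N_n=\bigcup_{H\in\CC_n}N_H$ is nowhere dense. The set
\[
R=F\setminus\bigcup_{H\in\CC}G_H
\]
is closed in $V(F)\times K$.

We claim that $R$ contains no piece. Otherwise it contains some $D\in\DD$.
Choose $k$ with $m(D)\geq1/k$. Let $n\geq k$, and let $U\subseteq V(D)$ be
nonempty and open. Take a nonempty open $U'\subseteq U$ missing
$\bigcup_{j<n}N_j$. The piece $D\cap(U'\times K)$ belongs to $\DD$ and has
mass at least $1/n$. It is disjoint from every $H\in\bigcup_{j<n}\CC_j$,
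because $H\cap(U'\times K)\subseteq G_H$. By maximality of $\CC_n$, the set
$U'$ must meet the base of a member of $\CC_n$. Thus, for every $n\geq k$, the
open set
\[
V(D)\cap\bigcup_{H\in\CC_n}V(H)
\]
is dense in $V(D)$. Choose $l$ with $\sum_{n=k}^l1/n>1$. There are a point $b$
and pieces $H^n\in\CC_n$, for $k\leq n\leq l$, whose bases all contain $b$.
The sections $H^n_b$ are pairwise disjoint, so any $\mu\in\Phi(b)$ satisfies
\[
1\geq\sum_{n=k}^l\mu(H^n_b)\geq\sum_{n=k}^l\frac1n>1.
\]
This contradiction proves the claim.

Hence $m(R\cap(U\times K),U)=0$ for every nonempty open $U\subseteq V(F)$. By
Lemma~\ref{lem:majorant}, for each $j\geq1$ there is a dense open subset of
$V(F)$ on which $\mu(R_b)<1/j$ for all $\mu\in\Phi(b)$. So, for all
$b\in V(F)$ outside a meager set, $\mu(R_b)=0$ for every $\mu\in\Phi(b)$. For
such $b$ and $\mu$, condition (b) and \eqref{eq:error} give
\[
\mu\Bigl(F_b\setminus\bigcup_{H\in\CC}H_b\Bigr)
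\leq\mu(R_b)+\sum_{H\in\CC}\mu\bigl((G_H\setminus H)_b\bigr)
\leq\varepsilon.
\]
The family $\CC$ does not depend on $\varepsilon$. Letting $\varepsilon$ run
through a null sequence, we conclude that the set \eqref{eq:exceptional} is
meager.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be a minimal usco from a nonempty Baire space $B$ into $P(K)$. By
Lemma~\ref{lem:generic}, there are dense open sets $\UU_n\subseteq\Sigma$,
$n\geq1$, such that $\Psi$ is single-valued on $\bigcap_n\UU_n$.

We define sets of nodes $\TT_n$ recursively. Let $\TT_0$ consist of the
one-term node $(B\times K)$. Given $s\in\TT_n$, put
\[
\DD_s=\{F^t:t\text{ is a node properly extending }s,\
[t]\subseteq\UU_{n+1}\}.
\]
This family is hereditary, since any piece contained in $F^t$ can be appended
to $t$. It is dense below $F^s$, since the open set $\UU_{n+1}$ meets
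$[s^\frown H]$ for every piece $H\subseteq F^s$. Let $\CC_s\subseteq\DD_s$ be
given by Proposition~\ref{prop:local}. For each $H\in\CC_s$, choose one node
$t$ properly extending $s$ with $F^t=H$ and $[t]\subseteq\UU_{n+1}$. Let
$\TT_{n+1}$ consist of all the nodes chosen as $s$ ranges over $\TT_n$.

By induction on $n$, the pieces $F^s$, $s\in\TT_n$, are pairwise disjoint and
their bases form a $\sigma$-disjoint family. Put $\TT=\bigcup_n\TT_n$. For
$s\in\TT$, let $M_s$ be the set of all $b\in V(F^s)$ for which there are
$\mu,\nu\in\Phi(b)$ with
\[
\mu\Bigl(F^s_b\setminus\bigcup_{H\in\CC_s}H_b\Bigr)>0
\qquad\text{or}\qquad
\mu(F^s_b)\neq\nu(F^s_b).
\]
Each $M_s$ is meager, by Proposition~\ref{prop:local} and
Lemma~\ref{lem:constant}. Since $(V(F^s))_{s\in\TT}$ is $\sigma$-disjoint,
$M=\bigcup_{s\in\TT}M_s$ is meager as well. We prove that
\begin{equation}\label{eq:cover}
\{b\in B:|\Phi(b)|>1\}\subseteq M.
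\end{equation}

Let $b\in B\setminus M$, and put
\[
Z_n=\bigcup_{s\in\TT_n}F^s_b,
\qquad
Z=\bigcap_nZ_n.
\]
Each $Z_n$ is a countable disjoint union of compact sets, and $Z_0=K$. As
$b\notin M$, we have $\mu(Z_n\setminus Z_{n+1})=0$ for all $n$ and all
$\mu\in\Phi(b)$. Thus $\mu(Z)=1$ for every $\mu\in\Phi(b)$.

Consider $x\in Z$. For each $n$ there is exactly one $s_n\in\TT_n$ with
$x\in F^{s_n}_b$, and by this uniqueness $s_{n+1}$ properly extends $s_n$. The
union $\sigma$ of the nodes $s_n$ belongs to $\bigcap_n\UU_n$. Since
\[
x\in\bigcap_nF^{s_n}_b\subseteq\bigcap_nT(F^{s_n})=\Psi(\sigma),
\]
the compact sets $F^{s_n}_b$ decrease to $\{x\}$.

Now let $f\in C(K)$. Define $g_n\colon K\to\mathbb R$ to be $0$ outside $Z_n$
and to be equal to $\max_{F^s_b}f$ on each nonempty $F^s_b$ with $s\in\TT_n$.
These functions are Borel and bounded by $\|f\|$. By the preceding paragraph
and compactness, $g_n\to f$ pointwise on $Z$. Dominated convergence gives, for
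every $\mu\in\Phi(b)$,
\[
\mu(f)=\lim_n\mu(g_n)
=\lim_n\sum_{\substack{s\in\TT_n\\ b\in V(F^s)}}
\mu(F^s_b)\max_{F^s_b}f.
\]
Since $b\notin M$, the right-hand side does not depend on $\mu\in\Phi(b)$. As
$f$ was arbitrary, $\Phi(b)$ is a singleton. This proves \eqref{eq:cover}, and
hence $P(K)\in\St$.

The unit ball of $C(K)^*$ is the image of the compact space
$P(K)\times P(K)\times[0,1]$ under the continuous map
$(\mu,\nu,t)\mapsto t\mu-(1-t)\nu$, and countably many multiples of this ball
cover $C(K)^*$. So $C(K)^*\in\St$ by Theorem~\ref{thm:facts}(ii), and $C(K)$
is weak Asplund by Theorem~\ref{thm:facts}(iii).
\end{proof}

\section{Consequences for Banach spaces}

A bounded set $K\subseteq X^*$ is \emph{norming} if
$x\mapsto\sup_{x^*\in K}|x^*(x)|$ is an equivalent norm on $X$. We write
$B_{X^*}$ for the dual unit ball.

\begin{corollary}\label{cor:norming}
Let $X$ and $Y$ be Banach spaces.
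\begin{enumerate}
\item[(i)] $X\in\StB$ if and only if some weak$^*$ compact norming subset of
$X^*$ belongs to $\St$.
\item[(ii)] If $X,Y\in\StB$, then the injective tensor product
$X\widehat\otimes_\varepsilon Y$ belongs to $\StB$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $X\in\StB$, then $B_{X^*}\in\St$. If $K\subseteq X^*$ is weak$^*$ compact
and norming, then $X$ is isomorphic to a closed subspace of $C(K)$. Likewise,
$X\widehat\otimes_\varepsilon Y$ is isometric to a closed subspace of
$C(B_{X^*}\times B_{Y^*})$. Both assertions now follow from
Theorems~\ref{thm:main} and~\ref{thm:facts}.
\end{proof}

For Lebesgue--Bochner spaces we need slightly more from the proof of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:dense}
Let $K\in\St$ be compact, and let $\Phi$ be a minimal usco from a nonempty
Baire space $B$ into $P(K)$. There are a $\sigma$-disjoint family
$(W_i)_{i\in I}$ of open subsets of $B$ and functions $f_i\in C(K)$ such that,
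for comeager many $b$ and every $\mu\in\Phi(b)$, the linear span of
$\{f_i:b\in W_i\}$ is dense in $L_1(\mu)$.
\end{lemma}

\begin{proof}
Keep the notation of Section~\ref{sec:proof}. For $s\in\TT$ and $j\geq1$,
apply Lemma~\ref{lem:constant} to $F^s$ and $1/j$, obtaining a family
$\WW_{s,j}$ and associated functions. Let $(W_i,f_i)_{i\in I}$ list all the
resulting pairs. The family $(W_i)$ is $\sigma$-disjoint, and the set
\[
M'=M\cup\bigcup_{s,j}\Bigl(V(F^s)\setminus\bigcup\WW_{s,j}\Bigr)
\]
is meager. Let $b\notin M'$ and $\mu\in\Phi(b)$, and let $E$ be the closed
span of $\{f_i:b\in W_i\}$ in $L_1(\mu)$. By \eqref{eq:approx}, $E$ contains
the indicator of every $F^s_b$. For each $f\in C(K)$ it therefore contains the
functions $g_n$ from Section~\ref{sec:proof}, and also their limit $f$. Since
$C(K)$ is dense in $L_1(\mu)$, we get $E=L_1(\mu)$.
\end{proof}

\begin{corollary}\label{cor:bochner}
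Let $X\in\StB$, let $\lambda$ be a probability measure, and let
$1\leq p<\infty$. Then $L_p(\lambda,X)\in\StB$.
\end{corollary}

\begin{proof}
Put $K=B_{X^*}$. The space $L_p(\lambda,X)$ embeds into the Banach lattice
$Y=L_p(\lambda,C(K))$. Let $Q$ be the weak$^*$ compact set of positive
functionals in $B_{Y^*}$. Since $B_{Y^*}\subseteq Q-Q$, it suffices by
Theorem~\ref{thm:facts} to show that $Q\in\St$.

Let $\Theta$ be a minimal usco from a nonempty Baire space $B$ into $Q$. For
$\xi\in Q$, the formula $\mu_\xi(f)=\xi(1\otimes f)$ defines a positive Radon
measure on $K$ of mass at most $1$. By positivity,
\begin{equation}\label{eq:domination}
|\xi(h\otimes f)|\leq\|h\|_\infty\,\mu_\xi(|f|)
\qquad(h\in L_\infty(\lambda),\ f\in C(K)).
\end{equation}
Let $K'\in\St$ be obtained by adding an isolated point to $K$. Placing the
missing mass at this point, we regard $\xi\mapsto\mu_\xi$ as a continuous map
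into $P(K')$. Its composition with $\Theta$ is a minimal usco. Apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:dense} to this usco, and restrict
the resulting functions $f_i$ to $K$. For all $b$ outside a meager set $N$,
the measures $\mu_\xi$ with $\xi\in\Theta(b)$ are then equal to a single
measure $\mu_b$, and the span of $\{f_i:b\in W_i\}$ is dense in $L_1(\mu_b)$.

The space $L_p(\lambda)$ is weakly compactly generated, so it belongs to
$\StB$. Hence, for each $i$, the continuous map
\[
Q\to L_p(\lambda)^*,\qquad\xi\mapsto\xi(\,\cdot\otimes f_i),
\]
is constant on $\Theta(b)$ for all $b$ outside a meager set $A_i$. The set
$N\cup\bigcup_i(A_i\cap W_i)$ is meager. Let $b$ lie outside it, and let
$\xi,\eta\in\Theta(b)$ and $h\in L_\infty(\lambda)$. Then
$\xi(h\otimes f)=\eta(h\otimes f)$ for every $f$ in the span of
$\{f_i:b\in W_i\}$, and by \eqref{eq:domination} for every $f\in C(K)$. These
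tensors span a dense subspace of $Y$, so $\xi=\eta$.
\end{proof}

\end{document}
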